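# A short proof of the closed formulas for even-valent maps of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ercolani, Lega and Tippings expressed the number of $2\nu$-valent maps of genus $g$ as a finite sum of hypergeometric functions. Their proof starts from partial fraction expansions of the generating functions, established in a series of earlier papers. We give a short formal proof of the whole result, including those expansions. It uses one induction on polynomial degrees and one subtraction of linear equations. Their four-valent formulas then follow from the binomial theorem.

## 1. The theorem

Fix an integer $\nu\ge2$ and put $\mu=\nu-1$ and $c=2\nu\binom{2\nu-1}{\nu-1}$.

Take $r$ numbered vertices, the $i$th carrying $k_i$ labelled half-edges in a fixed cyclic order. A *map with degrees $k_1,\dots,k_r$* is a perfect matching of the half-edges that gives a connected graph. The cyclic orders determine its faces and its genus. Let $N_e(g,j)$ count the maps of genus $g$ with $j$ vertices, all of degree $2\nu$. Let $N_z(g,j)$ count those that have two further vertices, of degree $1$. Set
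$$
e_g(\eta)=\sum_{j\ge1}N_e(g,j)\frac{\eta^j}{c^j\,j!},\qquad 
z_g(\eta)=\sum_{j\ge0}N_z(g,j)\frac{\eta^j}{c^j\,j!}.
$$
Define $z,y\in\mathbb Q[[\eta]]$ by
$$
z=1+\eta z^\nu,\qquad y=\frac1{\nu-\mu z}=1+\mu\eta+\cdots .
$$
The powers of $y$ are linearly independent, so $y$ may be treated as an indeterminate in polynomial identities.

**Theorem.**

**(A)** *We have $z_0=z$. There are unique rational numbers $a_\ell,b_\ell,C$, depending on $g$ and $\nu$, such that*
$$
z_g=z\sum_{\ell=0}^{3g-1}a_\ell\,y^{2g+\ell}\quad(g\ge1),\tag{1}
$$
$$
e_1=\tfrac1{12}\log y,\qquad e_g=C+\sum_{\ell=0}^{3g-3}b_\ell\,y^{2g-2+\ell}\quad(g\ge2).\tag{2}
$$

**(B)** *For $g\ge1$ and $j\ge0$,*
$$
N_z(g,j)=j!\,c^j\mu^j\sum_{\ell=0}^{3g-1}a_\ell\binom{2g-2+\ell+j}{j}\,{}_2F_1\!\left({-j,\ -\nu j\atop 2-2g-\ell-j};\frac1{1-\nu}\right).\tag{3}
$$
*For $g\ge2$ and $j\ge1$,*
$$
N_e(g,j)=j!\,c^j\mu^j\sum_{\ell=0}^{3g-3}b_\ell\binom{2g-4+\ell+j}{j}\,{}_2F_1\!\left({-j,\ 1-\nu j\atop 4-2g-\ell-j};\frac1{1-\nu}\right).\tag{4}
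$$
*For $j\ge1$,*
$$
N_e(1,j)=\frac{j!\,c^j}{12}(S_1-S_2),\qquad 
S_r=\mu^r\binom{\nu j-1}{j-r}\,{}_3F_2\!\left({1,\ 1,\ r-j\atop 2,\ \mu j+r};1-\nu\right).\tag{5}
$$

**(C)** *Let $\nu=2$. For $\epsilon\in\{0,1\}$ put*
$$
\rho_\epsilon(n,j)=2^{1-n}\sum_{k=1}^n\binom{n-1}{k-1}\prod_{i=\epsilon}^{j-1}2(2i+k).
$$
*Then, in the ranges of (3) and (4) respectively,*
$$
N_z(g,j)=12^j\sum_{n=2g}^{5g-1}a_{n-2g}\,\rho_0(n,j),\qquad
N_e(g,j)=12^j\sum_{n=2g-2}^{5g-5}n\,b_{n-2g+2}\,\rho_1(n,j).
$$

As in [1], each ${}_2F_1$ is summed over the indices $0\le i\le j$, and $S_2=0$ when $j=1$. Part (B) is the main theorem of Ercolani, Lega and Tippings [1, Theorem 2.1], and part (C) is their Theorem 4.1. Their variable is $t=-\eta/c$.

### Previous proofs

In [1], part (B) is deduced from (A) by contour integration. The difficulty lies in (A), which is quoted from Ercolani, McLaughlin and Pierce [3] and Ercolani [4, 5]. Those papers build on the Riemann–Hilbert asymptotics of [2] and analyse continuum limits of the Toda and string equations. They obtain $e_g$ by integrating a second-order differential equation, and must then show that the result is rational.

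In 2026, Garcia-Failde, Xu, Yang and Zagier [7, Theorem A] gave three proofs of the expansion of $e_g$ with the value of $C$ included. These draw on Toda integrability, on [5], and on the Hodge–GUE correspondence. They also proved that the $b_\ell$ are polynomials in $\nu$, a refinement not treated here. Rationality can also be approached by topological recursion [10]. For related explicit counts see [8, 9].

Part (C) is proved in [1] by reducing a product of infinite transfer matrices to finite size and diagonalizing it. The termwise agreement of the two formulas for $N_z$ was left as [1, Conjecture 4.2] and proved by Yattselev [6].

### What is new

The statements are known. The contribution is a proof with three simplifications.

1. A single degree count gives (1), with both ends of the range of exponents (§3).
2. The expansion (2) needs no second-order equation. The series $\eta\,de_g/d\eta$ satisfies two *first-order* linear equations, and subtracting them gives it explicitly (§4). This works for all $g\ge1$ at once.
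3. Part (C) and Yattselev's identity reduce to the binomial theorem (§5).

The passage from (A) to (B) is the residue computation of [1], condensed. The identities of §2 are classical, and we reprove them. The string equation and its expansion by genus go back to Bessis, Itzykson and Zuber [11], and (8) is a form of the deformation formula of Bleher and Its [12]. A related comparison of two equations is used in [7] to exclude a transcendental term for triangulations.

### Tools

We use three textbook facts and no result of [1–10]. All series are formal. Let $M$ be an $n\times n$ Hermitian matrix with density proportional to $e^{-\operatorname{tr}M^2/2}$. Let $\xi$ be a standard real Gaussian, and let $f(\xi)=\sum_k t_k\xi^k$ with formal variables $t_k$.

**Wick's expansion** ([11], [13, Ch. 3]).
$$
\log\mathbb E\,e^{\operatorname{tr}f(M)}=\sum_{r\ge1}\frac1{r!}\sum_{k_1,\dots,k_r\ge1}t_{k_1}\cdots t_{k_r}\sum_{\substack{\text{maps with degrees}\\ k_1,\dots,k_r}}n^{\#\text{faces}}.
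$$

**Heine's formula** ([11], [13, Ch. 3]). If $p_a$ is a polynomial of degree $a$ with leading coefficient $\gamma_a$, then
$$
\det\Big(\mathbb E\big[p_a(\xi)p_b(\xi)e^{f(\xi)}\big]\Big)_{0\le a,b<n}=\mathbb E\,e^{\operatorname{tr}f(M)}\cdot\prod_{a<n}a!\,\gamma_a^2 .
$$

**Lagrange inversion** ([14]). If $v=\eta(1+v)^\nu$, then for every power series $H$,
$$
[\eta^j]\,H(v)=[v^j]\,H(v)(1+v)^{\nu j-1}(1-\mu v).
$$

## 2. Three identities

Put $\theta=\mu\eta\,\partial/\partial\eta$. A new vertex of degree $2$ can be inserted in a map with $E$ edges in $2E$ ways, without changing the genus or the faces. Hence
$$
\tau_g=\delta_{g,0}+\frac{2\nu}{\mu}\,\theta e_g
$$
is the generating function of maps with one extra vertex of degree $2$. The term $\delta_{g,0}$ counts the single loop. Define
$$
R(x)=\sum_{g\ge0}R_g,\quad R_g=x^{1-2g}z_g(\eta x^\mu),\qquad 
T(x)=\sum_{g\ge0}T_g,\quad T_g=x^{2-2g}\tau_g(\eta x^\mu).
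$$
By Euler's formula, the exponent of $x$ is the number of faces. In particular $R,T\in\mathbb Q[x][[\eta]]$.

**Lemma 1.** *There is a finite nonempty list $\mathcal D$ of vectors in $\mathbb Z^\nu$ such that*
$$
R(x)=x+\frac{\eta}{|\mathcal D|}\sum_{d\in\mathcal D}\ \prod_{i=1}^{\nu}R(x+d_i).\tag{6}
$$
*Moreover,*
$$
T(x+1)-T(x)=R(x+1)+R(x),\tag{7}
$$
$$
2\Big(1+\frac\nu\mu\theta\Big)T(x)=R(x)\big(R(x-1)+R(x+1)\big).\tag{8}
$$

*Proof.* Each coefficient of $\eta^j$ is a polynomial in $x$, so it suffices to treat integers $x=n\ge2\nu$.

Put $s=\eta/c$ and $\langle p\rangle=\mathbb E[p(\xi)e^{s\xi^{2\nu}}]$. The associated bilinear form is positive definite at $s=0$. So Gram–Schmidt over $\mathbb R[[s]]$ gives orthonormal polynomials $p_0,p_1,\dots$ with invertible leading coefficients $\gamma_a$. The weight is even, so
$$
\xi p_a=\alpha_{a+1}p_{a+1}+\alpha_ap_{a-1},\qquad \alpha_0=0,\quad \alpha_a=\gamma_{a-1}/\gamma_a\ \ (a\ge1).
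$$

Let $\Phi_k(\lambda)=\log\mathbb E\exp(s\operatorname{tr}M^{2\nu}+\lambda\operatorname{tr}M^k)$. By Heine's formula, $\Phi_k(\lambda)-\Phi_k(0)=\log\det G(\lambda)$, where $G(\lambda)=(\langle p_ap_be^{\lambda\xi^k}\rangle)_{a,b<n}$ and $G(0)=I$. Therefore
$$
\Phi_k'(0)=\sum_{a<n}\langle\xi^kp_a^2\rangle,\qquad 
\Phi_k''(0)=\operatorname{tr}\big(G''(0)-G'(0)^2\big)=\sum_{a<n\le b}\langle\xi^kp_ap_b\rangle^2 .
$$
The last step uses $\langle(\xi^kp_a)^2\rangle=\sum_{b\ge0}\langle\xi^kp_ap_b\rangle^2$.

By Wick's expansion, each derivative in $\lambda$ adds a vertex of degree $k$. A map counted by $T$ has $\nu j+1$ edges. Thus
$$
R(n)=\Phi_1''(0)=\alpha_n^2,\qquad T(n)=\Phi_2'(0)=\sum_{a<n}(\alpha_a^2+\alpha_{a+1}^2),
$$
$$
2\Big(1+\frac\nu\mu\theta\Big)T(n)=\Phi_2''(0)=\alpha_{n-1}^2\alpha_n^2+\alpha_n^2\alpha_{n+1}^2 .
$$
These give (7) and (8).

For (6), integrate by parts:
$$
n=\alpha_n\langle(p_np_{n-1})'\rangle=\alpha_n^2-2\nu s\,\alpha_n\langle\xi^{2\nu-1}p_np_{n-1}\rangle .
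$$
By the three-term recurrence, $\alpha_n\langle\xi^{2\nu-1}p_np_{n-1}\rangle$ is a sum over the $\binom{2\nu-1}{\nu-1}$ closed walks with $2\nu$ steps $\pm1$ that begin with $n-1\to n$. A step between $a-1$ and $a$ contributes a factor $\alpha_a$. A closed walk crosses each edge equally often in both directions. So it contributes $\prod_{i=1}^\nu\alpha_{n+d_i}^2$, with shifts $d_i$ independent of $n$. Since $2\nu s\binom{2\nu-1}{\nu-1}=\eta$, this is (6). ∎

## 3. The expansion of $z_g$

The definitions of $z$ and $y$ give
$$
\frac1{1-\nu\eta z^\mu}=zy=\frac{\nu y-1}{\mu},\qquad 
\frac{\eta z^\mu}{1-\nu\eta z^\mu}=\frac{y-1}{\mu}.\tag{9}
$$
Differentiating $z=1+\eta z^\nu$ then gives
$$
\theta z=z(y-1),\qquad \theta y=y\,q(y),\qquad\text{where } q(y)=(y-1)(\nu y-1).\tag{10}
$$

Write $\partial=\partial/\partial x$, and put $u=x\,z(\eta x^\mu)$, $Y=y(\eta x^\mu)$ and $w=Y/x$. On series in $\eta x^\mu$ we have $x\partial=\theta$, so
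$$
\partial u=uw,\qquad \partial Y=w\,q(Y),\qquad \partial w=w^2(\nu Y-\nu-1).
$$
Hence, for any polynomial $P$,
$$
\partial\big(uw^mP(Y)\big)=uw^{m+1}\Big[\big(1+m(\nu Y-\nu-1)\big)P(Y)+q(Y)P'(Y)\Big].\tag{11}
$$
Each derivative therefore adds one factor $w$ and raises the degree of the polynomial by at most one.

Give the monomial $\eta^jx^m$ the *weight* $m-\mu j$. Then $R_g$ has weight $1-2g$, $T_g$ has weight $2-2g$, and $\partial$ lowers weight by one.

**Lemma 2.** *For all $h,k\ge0$ there is a polynomial $P_{h,k}$ over $\mathbb Q$ with*
$$
\partial^kR_h=u\,w^{2h+k}P_{h,k}(Y).
$$
*Here $P_{0,0}=1$, and $\deg P_{h,k}\le3h+k-1$ in all other cases.*

*Proof.* Expand each $R(x+d_i)$ in (6) by Taylor's formula. The term $\eta\prod_{i=1}^\nu\partial^{k_i}R_{h_i}$ has weight $1-\sum_i(2h_i+k_i)$.

The part of weight $1$ is $R_0=x+\eta R_0^\nu$. So $z_0=z$, $R_0=u$ and $P_{0,1}=1$. By (11), the lemma holds for $h=0$. Again by (11), it remains only to prove the case $(g,0)$, assuming all cases with $h<g$.

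The part of weight $1-2g$ says that $(1-\nu\eta u^\mu)R_g$ is a rational linear combination of terms
$$
\eta\prod_{i=1}^\nu\partial^{k_i}R_{h_i}=\eta u^\nu w^{2g}\prod_{i=1}^\nu P_{h_i,k_i}(Y),\qquad \sum_i(2h_i+k_i)=2g,\quad\text{all }h_i<g .
$$
Let $K=\sum_i k_i$, and let $r\ge1$ be the number of pairs $(h_i,k_i)\ne(0,0)$. The product of polynomials has degree at most
$$
\sum_i(3h_i+k_i)-r=3g-\frac K2-r\le3g-2,
$$
because $r=1$ forces $K\ge2$. By (9), $\eta u^\nu/(1-\nu\eta u^\mu)=u(Y-1)/\mu$. So $R_g$ is $uw^{2g}$ times a polynomial in $Y$ of degree at most $3g-1$. ∎

At $x=1$ we have $u=z$ and $w=Y=y$. Hence $z_g=zy^{2g}P_{g,0}(y)$, which is (1).

## 4. The expansion of $e_g$

Let $g\ge1$. Equation (7) reads $(e^\partial-1)T=(e^\partial+1)R$. Power series in $\partial$ act on $\mathbb Q[x][[\eta]]$, and applying $\partial/(e^\partial-1)$ gives
$$
\partial T=\sum_{k\ge0}\beta_k\,\partial^{2k}R,\qquad\text{where }\ \sum_k\beta_kt^{2k}=t\coth\frac t2=2+\frac{t^2}6+\cdots .
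$$
Take the part of weight $1-2g$ of this equation and the part of weight $2-2g$ of (8). Set $x=1$, and use Lemma 2 and $zy=(\nu y-1)/\mu$. We obtain
$$
(\theta+2-2g)\,\tau_g=\frac1\mu\,y^{2g-1}(\nu y-1)\,U_g(y),\qquad U_g=\sum_{h+k=g}\beta_kP_{h,2k},\tag{12}
$$
$$
(\nu\theta+\mu)\,\tau_g=\frac1\mu\,y^{2g-2}(\nu y-1)^2\,V_g(y),\qquad V_g=\sum_{h+h'+k=g}\frac{P_{h,0}\,P_{h',2k}}{(2k)!}.\tag{13}
$$

Subtract $\nu$ times (12) from (13). The derivative cancels:
$$
\mu\big(\mu+2\nu(g-1)\big)\,\tau_g=y^{2g-2}(\nu y-1)\big[(\nu y-1)V_g(y)-\nu y\,U_g(y)\big].
$$
The constant on the left is positive. So $\tau_g$ is a polynomial in $y$ divisible by $y^{2g-2}(\nu y-1)$. It vanishes at $\eta=0$, so it is also divisible by $y-1$.

By (10), $\theta$ raises the degree of a nonconstant polynomial in $y$ by exactly two. By Lemma 2, $\deg U_g\le3g-1$, so the right side of (12) has degree at most $5g-1$. Thus $\deg\tau_g\le5g-3$. It follows that
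$$
\frac{2\nu}{\mu}\,\theta e_g=\tau_g=q(y)\sum_{m=2g-2}^{5g-5}\kappa_m\,y^m\qquad\text{for some }\kappa_m\in\mathbb Q .
$$

By (10), $q(y)y^m=\theta(y^m/m)$ for $m\ge1$, and $q(y)=\theta\log y$. The kernel of $\theta$ on $\mathbb Q[[\eta]]$ consists of the constants. This proves (2) for $g\ge2$.

For $g=1$ we get $\tau_1=\kappa_0\,q(y)$ and, since $e_1(0)=0$, also $e_1=\frac{\mu\kappa_0}{2\nu}\log y$. It remains to find $\kappa_0$. The coefficient of $y$ in (12) and the constant term in (13) give
$$
U_1(0)=\mu(\nu+1)\kappa_0,\qquad V_1(0)=\mu^2\kappa_0 .
$$
On the other hand, $V_1-U_1=(\frac12-\frac16)P_{0,2}$, and $P_{0,2}(y)=\nu(y-1)$ by (11). Hence $-2\mu\kappa_0=-\nu/3$, so $e_1=\frac1{12}\log y$. This completes the proof of (A). ∎

## 5. The counts

### Proof of (B)

Put $v=z-1$. Then $v=\eta(1+v)^\nu$ and $y=1/(1-\mu v)$. Let $\epsilon\in\{0,1\}$, $m\ge2$ and $L=\nu j-1+\epsilon$. Lagrange inversion gives
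$$
\begin{aligned}
[\eta^j]\,z^\epsilon y^m&=[v^j]\,\frac{(1+v)^L}{(1-\mu v)^{m-1}}=\sum_{i=0}^j\binom Li\binom{m-2+j-i}{j-i}\mu^{j-i}\\
&=\mu^j\binom{m-2+j}{j}\,{}_2F_1\!\left({-j,\ -L\atop 2-m-j};-\frac1\mu\right).
\end{aligned}\tag{14}
$$
The last step only rewrites the binomial coefficients with rising factorials:
$$
\binom Li=\frac{(-1)^i(-L)_i}{i!},\qquad \binom{m-2+j-i}{j-i}=\binom{m-2+j}{j}\frac{(-j)_i}{(2-m-j)_i}.
$$
Applying (14) to each term of (1) and (2) gives (3) and (4).

In genus one, $12e_1=\sum_{i\ge0}(\mu v)^{i+1}/(i+1)$. Lagrange inversion gives $12[\eta^j]e_1=S_1-S_2$, where
$$
S_r=\sum_{i=0}^{j-r}\frac{\mu^{i+r}}{i+1}\binom{\nu j-1}{j-r-i}.
$$
This is the $S_r$ of (5), because
$$
\frac1{i+1}=\frac{(1)_i(1)_i}{(2)_i\,i!},\qquad \binom{\nu j-1}{j-r-i}=\binom{\nu j-1}{j-r}\frac{(-1)^i(r-j)_i}{(\mu j+r)_i}.\qquad ∎
$$

### Proof of (C)

Let $\nu=2$ and $\sigma=(1-4\eta)^{-1/2}$. Since $(1-2\eta z)^2=1-4\eta$, equation (9) says that $\sigma=zy=2y-1$. Hence
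$$
zy^n=\sigma\Big(\frac{1+\sigma}2\Big)^{n-1}=2^{1-n}\sum_{k=1}^n\binom{n-1}{k-1}\sigma^k .
$$
Since $\frac{d}{d\eta}\sigma^k=2k\,\sigma^{k+2}$, the $j$th derivative of $zy^n$ at $\eta=0$ is $\rho_0(n,j)$. Also $\frac{d}{d\eta}y^n=n\sigma^2\cdot zy^n$. So for $j\ge1$ the $j$th derivative of $y^n$ at $\eta=0$ is $n\,\rho_1(n,j)$. Apply these facts to (1) and (2). ∎

The numbers $12n\,b_{n-2g+2}$ are the coefficients of $y^{n+2}$ in $12z^{-3}\,de_g/d\eta$. They form the initial vector used for $N_e$ in [1, Theorem 4.1].

We have computed $[\eta^j]\,zy^n$ in two ways. Equating the results gives
$$
j!\binom{n-2+j}{j}\,{}_2F_1\!\left({-j,\ -2j\atop 2-n-j};-1\right)=\rho_0(n,j)\qquad(n\ge2).
$$
This is Yattselev's identity [6]. With $n=2g+\ell$ it is [1, Conjecture 4.2].

## 6. A remark on the constant $C$

The constant $C$ plays no part in the counts, but Lemma 2 also gives its known value [7, Theorem A]. Let $g\ge2$ and $F(x)=\sum_hx^{2-2h}e_h(\eta x^\mu)$. Wick's and Heine's formulas give $e^{-F(n)}=\prod_{a<n}a!\,\gamma_a^2$. Hence $F(x+1)-2F(x)+F(x-1)=\log(R/x)$. With $B_k$ the Bernoulli numbers, this gives
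$$
\partial^2F=\sum_{k\ge0}\frac{(1-2k)B_{2k}}{(2k)!}\,\partial^{2k}\Big(\log\frac ux+\log\frac Ru\Big).
$$
Here $\partial\log(u/x)=w-1/x$ and $R/u=1+\sum_{h\ge1}w^{2h}P_{h,0}(Y)$. Also $\partial$ maps $w^m\mathbb Q[Y]$ into $w^{m+1}\mathbb Q[Y]$. So the part of weight $-2g$, at $x=1$, gives
$$
(\theta+2-2g)(\theta+1-2g)\,e_g\ \in\ \frac{(1-2g)B_{2g}}{2g}+y^{2g}\,\mathbb Q[y].
$$
Setting $y=0$ yields $C=-B_{2g}/\big(2g(2g-2)\big)$.

## References

1. N. Ercolani, J. Lega, B. Tippings, *Non-recursive counts of graphs on surfaces*, Enumer. Comb. Appl. 3:3 (2023), #S2R20; arXiv:2210.00671.
2. N. Ercolani, K. McLaughlin, *Asymptotics of the partition function for random matrices via Riemann–Hilbert techniques and applications to graphical enumeration*, Int. Math. Res. Not. (2003), 755–820.
3. N. Ercolani, K. McLaughlin, V. Pierce, *Random matrices, graphical enumeration and the continuum limit of Toda lattices*, Comm. Math. Phys. 278 (2008), 31–81.
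4. N. Ercolani, *Caustics, counting maps and semi-classical asymptotics*, Nonlinearity 24 (2011), 481–526; arXiv:0912.1904.
5. N. Ercolani, *Conservation laws of random matrix theory*, MSRI Publ. 65 (2014); arXiv:1203.6123.
6. M. Yattselev, *On an identity by Ercolani, Lega, and Tippings*, arXiv:2401.09562.
7. E. Garcia-Failde, J. Xu, D. Yang, D. Zagier, *On enumeration of $b$-angulations of surfaces from an integrability perspective*, arXiv:2604.26354.
8. R. Gharakhloo, T. Lasic Latimer, *Explicit enumeration and large-valence asymptotics of even-valent maps*, arXiv:2505.01633.
9. A. Barhoumi, R. Gharakhloo, N. Hayford, *Universal asymptotics and exact enumeration of Eulerian maps*, arXiv:2607.14342.
10. B. Eynard, *Counting Surfaces*, Birkhäuser, 2016.
11. D. Bessis, C. Itzykson, J.-B. Zuber, *Quantum field theory techniques in graphical enumeration*, Adv. Appl. Math. 1 (1980), 109–157.
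12. P. Bleher, A. Its, *Asymptotics of the partition function of a random matrix model*, Ann. Inst. Fourier 55 (2005), 1943–2000.
13. S. Lando, A. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.
14. I. Gessel, *Lagrange inversion*, J. Combin. Theory Ser. A 144 (2016), 212–249.
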